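# Galois obstructions from zeta generators: all genera, and Oda's problem at finite level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galois obstructions are the classes in the cokernel of the Johnson homomorphism that come from the absolute Galois group of $\mathbb Q$. Beyond genus one, only the first of them has been determined explicitly. We give a closed formula for all of them, in every weight and every genus, which solves a problem of Morita and Hain. Following the treatment of genus-one zeta generators by Dorigoni et al., we transport a genus-zero polynomial to a series of derivations and show that only its term of key degree is non-geometric. The formula shows that the obstructions depend polynomially on the genus and, from genus four on, vanish in the abelianization of the symplectic derivation algebra.

We then show that the same mechanism fails integrally. Oda asked whether the tower of fields cut out by the pro-$\ell$ universal monodromy representation is independent of the genus. This is known for the union of the tower, and for each level up to finite index. We prove that it is false level by level: for every prime $\ell$, the index between genus one and genus zero grows at least exponentially with the level.

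## 1 Introduction

Part of the Galois action on the fundamental group of a curve cannot be undone by any mapping class. Oda predicted that this part is the same for all genera [23]. His prediction is now a theorem up to finite index. In this work we answer two questions that the theorem leaves open: what this part is explicitly, and whether the finite index can be removed.

Let $\pi$ be the fundamental group of a surface $\Sigma_g$ of genus $g\ge1$ with one boundary component. Let $L$ be the free Lie algebra on $H=H_1(\Sigma_g;\mathbb Q)$. For a symplectic basis $a_i,b_i$ we put
$$\omega_i=[a_i,b_i],\qquad \omega_{<i}=\omega_1+\dots+\omega_{i-1},\qquad \omega=\omega_1+\dots+\omega_g .$$
We write $\mathfrak h_g(k)$ for the derivations of $L$ of degree $k$ that annihilate $\omega$. We fix a prime $\ell$ and extend scalars to $\mathbb Q_\ell$ when needed.

The arithmetic mapping class group $\Pi_g$ is an extension of $G_{\mathbb Q}$ by the profinite mapping class group. It acts on the pro-$\ell$ completion $\pi^\ell$. Let $\Pi_g(k)$ be the kernel of its action on $\pi^\ell/C^{k+1}$, where $C^\bullet$ denotes the lower central series. The image of the Johnson homomorphism
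$$\tau_k:\Pi_g(k)\to\mathfrak h_g(k)\otimes\mathbb Q_\ell$$
spans the *arithmetic Johnson image* $\mathfrak a_g(k)$. It contains the *geometric Johnson image* $\mathfrak m_g(k)$, see section 2.3. The elements of $\mathfrak a_g/\mathfrak m_g$ are the *Galois obstructions*.

### 1.1 The Galois obstructions in all genera

Abstractly, $\mathfrak a_g/\mathfrak m_g$ is the motivic Lie algebra $\mathfrak k$ tensored with $\mathbb Q_\ell$. The algebra $\mathfrak k$ is free on one generator in each odd weight $w\ge3$, and weight $w$ appears in degree $2w$. The problem of locating this quotient inside $\mathfrak h_g/\mathfrak m_g$ is posed by Morita [16], by Morita–Sakasai–Suzuki [17, §1] and by Hain [9, §1.6]. In August 2026, Morita, Sakasai and Suzuki solved it for $w=3$ and all $g\geq2$ by a computer calculation [18].

We regard $\mathfrak k_w$ as a space of Lie polynomials $\psi(x,y)$ of degree $w$. Its canonical generators are $\psi_w=g_w(x,-y)$, where $g_w$ are the polynomials of [4]. We also use the description of symplectic derivations $D_T$ by trees $T=\langle P,Q\rangle$, recalled in section 2.1. For $\psi\in\mathfrak k_w$ set
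$$\Psi(x,y)=\frac1{w+1}\Big(\big\langle x,\psi(-x-y,x)\big\rangle+\big\langle y,\psi(-x-y,y)\big\rangle\Big).\tag{1.1}$$
Define
$$X_i=\frac{\mathrm{ad}_{b_i}}{e^{\mathrm{ad}_{b_i}}-1}(a_i),\qquad Y_i=\omega_i-X_i .$$
The *zeta generator in genus $g$* attached to $\psi$ is the series of derivations
$$S_g(\psi)=\sum_{i=1}^g D_{\Psi(X_i,Y_i)}+\sum_{i=2}^g D_{\Psi(\omega_{<i},\,\omega_i)} .\tag{1.2}$$
Let $Z_g(\psi)\in\mathfrak h_g(2w)$ be its component of *key degree* $2w$.

**Theorem 1.1.1.** *Let $g\geq1$, let $\ell$ be any prime, and let $\psi\in\mathfrak k_w$.*

1. *All components of $S_g(\psi)$ of degree different from $2w$ lie in $\mathfrak m_g$.*
2. *We have $\mathfrak a_g(2w)=\mathfrak m_g(2w)\oplus Z_g(\mathfrak k_w\otimes\mathbb Q_\ell)$, and $Z_g$ induces an isomorphism of Lie algebras $\mathfrak k\otimes\mathbb Q_\ell\to\mathfrak a_g/\mathfrak m_g$.*
3. *If $\gamma\in\Pi_g(2w)$ lies over $\sigma\in G_{\mathbb Q}$, and $\psi_\sigma$ is the weight-$w$ term of $\sigma$ in genus zero, then $\tau_{2w}(\gamma)\equiv Z_g(\psi_\sigma)$ modulo $\mathfrak m_g$.*
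4. *Modulo $\mathfrak m_g$, the derivation $Z_g(\psi)$ equals its $\mathrm{Sp}(H)$-invariant component $z_g(\psi)$.*

Thus the $z_g(\psi_w)$ are canonical representatives of the generating Galois obstructions. They are rational and independent of $\ell$.

**Example.** For $\psi_3=-[x+y,[x,y]]$ we find $\Psi=\frac12\langle[x,y],[x,y]\rangle$. The first Galois obstruction is therefore the derivation of the tree
$$-\frac1{12}\sum_{i=1}^g\big\langle a_i,\mathrm{ad}_{\omega_i}^3(b_i)\big\rangle+\frac12\sum_{i=2}^g\big\langle[\omega_{<i},\omega_i],[\omega_{<i},\omega_i]\big\rangle .\tag{1.3}$$

An invariant element of $\mathfrak h_g(2w)\subset H^{\otimes(2w+2)}$ is determined by its complete contractions with the intersection form. The next theorem describes these contractions. It also answers, for the Galois obstructions, the question of which invariant elements survive in the abelianization of $\mathfrak h_g$, cf. [17, §1].

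**Theorem 1.1.2.** *Let $\psi\in\mathfrak k_w$.*

1. *Every complete contraction of $z_g(\psi)$ is a polynomial in $g$ of degree at most $w$ without constant term. Hence the genera $g\le w$ determine all the others.*
2. *For $g\ge4$, every representative of the class of $Z_g(\psi)$ modulo $\mathfrak m_g$ lies in $[\mathfrak h_g(1),\mathfrak h_g(2w-1)]$.*

**Remark 1.1.3.** In genus one, the series (1.2) goes back to Nakamura [21], Enriquez [6], Hain–Matsumoto [11] and Schneps [24]. Up to a sign and the exchange of $a$ and $b$, $S_1(\psi_w)$ is the derivation $\sigma_w$ of [4]. The case $g=1$ of Theorem 1.1.1 is essentially contained in [4, 11].

In higher genus, we rely on the gluing of Galois actions by Ihara–Nakamura [14]. Alekseev–Kawazumi–Kuno–Naef [1] use the same pants decomposition and Bernoulli series to build solutions of the Kashiwara–Vergne problem, and Felder [7] obtains related lifts from graph complexes. Our contribution is to identify the explicit homogeneous element $Z_g(\psi)$ with the class in the graded Johnson cokernel.

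### 1.2 Oda's problem at finite level

For $g\geq1$, let $G_g(m)$ be the image of $\Pi_g(m)$ in $G_{\mathbb Q}$, and let $\mathbb Q_g(m)$ be its fixed field. Let $G_0(m)$ and $\mathbb Q_0(m)$ be the analogues for $\mathbb P^1\setminus\{0,1,\infty\}$, where loops around punctures have degree two. These fields are usually written $\mathbb Q_{g,1}(m)$ and $\mathbb Q_{0,3}(m)$.

Oda's problem [23, 22, 14, 26] asks whether they depend on the genus. By work of Nakamura, Matsumoto, Ihara–Nakamura and Takao, $\mathbb Q_g(m)$ is a finite extension of $\mathbb Q_0(m)$, and the union over all $m$ is independent of $g$. To our knowledge, equality at each level has remained open.

**Theorem 1.2.1.**

1. *If $m\le\ell-3$, then $\mathbb Q_g(m)=\mathbb Q_0(m)$ for all $g$.*
2. *If $\ell$ is odd and $m\ge3\ell$, then $\mathbb Q_1(m)\neq\mathbb Q_0(m)$. More precisely, with $N=\lfloor\frac{m-3}{\ell-1}\rfloor$ and $n=\lfloor N/2\rfloor$,*
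$$[\mathbb Q_1(m):\mathbb Q_0(m)]\ \ge\ \ell^{\,N-1-n-v_\ell(n!)}\ >\ 1 .$$
3. *If $\ell=2$, then $[\mathbb Q_1(m):\mathbb Q_0(m)]\ge2^{\,m/12-O(\log m)}$.*

**Example.** The extra elements are roots of $\ell$ itself. For $\ell=3$, the number $\sqrt[9]{3}$ lies in $\mathbb Q_1(9)$ but not in $\mathbb Q_0(9)$.

**Remark 1.2.2.** The proof also gives $\mathbb Q_1(m)\not\subset\mathbb Q_0(m+c)$ for every fixed $c$ and all large $m$. So the failure does not depend on a convention for indexing the levels.

### 1.3 Method and outlook

The idea that we take from Dorigoni, Doroudiani, Drewitt, Hidding, Kleinschmidt, Schlotterer, Schneps and Verbeek [4, §§5–6], who build on [11], is the following. A genus-zero polynomial of weight $w$ determines a series of derivations that normalizes the geometric ones. A geometric Cartan element acts on the degree-$k$ term of this series with eigenvalue $2w-k$. Dividing by the eigenvalue shows that every term outside key degree is geometric.

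Sections 3 and 4 carry this out in every genus. Over $\mathbb Z_\ell$ the division is only possible at low levels, which gives Theorem 1.2.1 (1). The counterexample comes from the lowest term of the genus-one zeta generator, which has degree $w+1$. Because of it, genus one detects roots of $\ell$ earlier than genus zero does.

We do not decide whether $\mathbb Q_g(m)=\mathbb Q_0(m)$ when $g\ge2$ and $m>\ell-3$. Our argument uses multiplication by $\ell$ on an elliptic curve.

## 2 Background

In this section we fix conventions and state the published results that we use.

### 2.1 Trees and symplectic derivations

For a free Lie algebra on letters $e$, the space of *trees* is spanned by bilinear symbols $\langle P,Q\rangle$ in Lie polynomials, subject to
$$\langle P,Q\rangle=\langle Q,P\rangle,\qquad\langle[P,Q],R\rangle=\langle P,[Q,R]\rangle .$$
The degree of a tree in the letters is its number of *leaves*. The Lie polynomials $\partial_eT$ are defined by writing the first variation of $T$ as $\sum_e\langle\dot e,\partial_eT\rangle$.

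The map $T\mapsto(\partial_eT)_e$ is an isomorphism from trees with $n\geq2$ leaves onto tuples $(u_e)$ of degree $n-1$ with $\sum_e[e,u_e]=0$. Its inverse is $\frac1n\sum_e\langle e,u_e\rangle$, see [5, §6]. In particular,
$$D_T(a_i)=-\partial_{b_i}T,\qquad D_T(b_i)=\partial_{a_i}T$$
identifies trees on $H$ with $k+2$ leaves with $\mathfrak h_g(k)$. As usual for Hamiltonian derivations, $[D,D_T]=D_{D(T)}$ for $D\in\mathfrak h_g$.

**Lemma 2.1.1.** *Let $D$ be a derivation of $\widehat{\mathrm{Lie}}[a,b]$ that annihilates $[a,b]$ and raises the degree in $a$ by some $j\ge0$. Then $D$ is determined by $D(b)$.*

**Proof.** If $D(b)=0$, then $D(a)$ commutes with $b$, so it is a multiple of $b$. It also has degree $j+1$ in $a$, so it vanishes. $\square$

### 2.2 The Galois action in genus zero

References for this subsection are [3, 12, 13]. Paths are composed from left to right, and $\chi$ denotes the $\ell$-adic cyclotomic character.

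Let $\mathcal P$ be the $\mathbb Q_\ell$-prounipotent fundamental groupoid of $\mathbb P^1\setminus\{0,1,\infty\}$ on Deligne's six tangential base points. Let $\mathcal K$ be the Zariski closure of the action of $G_{\mathbb Q}$ on $\mathcal P$. Through $\chi$, it is an extension of $\mathbb G_m$ by a prounipotent group $\mathcal U$. We fix a splitting $\mathbb G_m\to\mathcal K$.

All weights of $\mathbb G_m$ on the fundamental Lie algebra are positive. Hence any two base points are joined by a unique $\mathbb G_m$-fixed path, and we use these paths to identify the Lie algebras at all base points. The logarithms $x_0,x_1,x_\infty$ of the local loops have weight one, so
$$x_0+x_1+x_\infty=0 .$$

The group $\mathcal U$ fixes each local loop at its own base point, and it fixes the half-turn between the two base points at a puncture. We may therefore keep one base point at each puncture. Let $p_{jk}$ be the fixed path from puncture $j$ to puncture $k$. By the $S_3$-symmetry, an element $\delta\in\mathrm{Lie}\,\mathcal U$ of weight $w$ acts by
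$$\delta(p_{jk})=-\psi(x_j,x_k)\,p_{jk}\qquad(j\ne k)$$
for a single Lie polynomial $\psi$ of degree $w$, which determines $\delta$.

The polynomials that occur form $\mathfrak k_w\otimes\mathbb Q_\ell$, where $\mathfrak k\subset\mathfrak{grt}_1$ is the motivic Lie algebra [2, 10]. We give it the bracket of $\mathrm{Lie}\,\mathcal U$. By the recent proof of the Deligne–Drinfeld conjecture [28], $\mathfrak k$ is all of $\mathfrak{grt}_1$, but we do not need this.

Put $u=\psi(x_\infty,x_0)$ and $v=\psi(x_\infty,x_1)$. At the base point $\infty$ we then have
$$\delta(p_{\infty0})=-u\,p_{\infty0},\quad\delta(p_{\infty1})=-v\,p_{\infty1},\quad\delta(x_0)=[x_0,u],\quad\delta(x_1)=[x_1,v].\tag{2.1}$$
Since $\delta(x_\infty)=0$, it follows that $[x_0,u]+[x_1,v]=0$. By section 2.1, the tree (1.1) satisfies
$$\partial_x\Psi(x_0,x_1)=u,\qquad\partial_y\Psi(x_0,x_1)=v .\tag{2.2}$$

*Ihara's filtration* is defined as follows. The group $G^w$ consists of those $\sigma$ with $\chi(\sigma)=1$ that multiply every pro-$\ell$ path by an element of $C^w$. It has the following properties [13]:

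- $G^1=G^2=G^3$ is the absolute Galois group of $\mathbb Q(\mu_{\ell^\infty})$.
- $G^w/G^{w+1}$ is a finitely generated $\mathbb Z_\ell$-module, on which conjugation by $\eta\in G_{\mathbb Q}$ acts as $\chi(\eta)^w$.

For $\sigma\in G^w$, the logarithm of $\sigma$ in $\mathrm{Lie}\,\mathcal U$ starts in weight $w$, and $\psi_\sigma$ denotes this term. The genus-zero group of section 1.2 is $G_0(m)=G^{\lceil m/2\rceil}$.

### 2.3 The arithmetic mapping class group

The group $\Pi_g$ is the étale fundamental group of the moduli stack over $\mathbb Q$ of genus-$g$ curves with a point and a non-zero tangent vector at that point. The tangent vector serves as base point for $\pi^\ell$. The group $\Pi_g$ surjects onto $\mathrm{GSp}_{2g}(\mathbb Z_\ell)$ with similitude character $\chi$, and it acts on the boundary loop through $\chi$.

Let $\mathcal G\subset\mathcal A$ be the Zariski closures of the mapping class group and of $\Pi_g$ in the automorphism group of the $\mathbb Q_\ell$-Malcev Lie algebra of $\pi$. Then $\mathcal G$ is normal in $\mathcal A$. We write $\mathfrak m_g$ for the part of positive degree of $\mathrm{gr}\,\mathrm{Lie}\,\mathcal G$. For $g\ge2$ it is the $\mathbb Q_\ell$-span of the images of the classical Johnson homomorphisms, and for $g\geq3$ it is generated in degree one [8, 9]. For $g=1$ it is the algebra of geometric derivations of [4, 11].

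**Remark 2.3.1.** The groups $G_g(m)$ are often defined by the outer action, which gives the same groups. Indeed, suppose $\gamma$ acts on $\pi^\ell/C^{m+1}$ as conjugation by $c\notin C^m$. Since $\gamma$ fixes the boundary loop, the leading term of $c$ commutes with $\omega$, so it is a multiple of $\omega$. Composing $\gamma$ with a power of the boundary twist removes this term. The same argument then forces $c\in C^m$.

**Theorem 2.3.2** (Ihara–Nakamura [14]). *Decompose $\Sigma_g$ into pairs of pants. Identify each with the real blow-up of $\mathbb P^1$ at $0,1,\infty$, so that the chosen tangential base points match on glued cuffs. There is a section $s:G_{\mathbb Q}\to\Pi_g$ whose action on $\pi^\ell$ is obtained, by van Kampen's theorem, from the Galois action on the fundamental groupoids of the pairs of pants.*

The section is the tangential base point given by the standard smoothing of the corresponding maximally degenerate curve.

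**Theorem 2.3.3** ([14, 15, 20, 26], see also [9, 18]). *For all $g,m\geq1$, the group $G_g(m)$ is a subgroup of finite index of $G_0(m)$. The space $\mathfrak a_g(k)/\mathfrak m_g(k)$ is zero for odd $k$ and has dimension $\dim\mathfrak k_w$ for $k=2w$.*

## 3 Zeta generators in genus $g$

In this section we show that (1.2) is exactly the infinitesimal Galois action, in suitable free generators of the Malcev Lie algebra of $\pi$.

### 3.1 Generators adapted to a pants decomposition

For $1\le i\le g$, let $T_i$ be the one-holed torus obtained by gluing the cuffs $0$ and $1$ of a pair of pants. Put $\Sigma_1=T_1$. For $i\ge2$, form $\Sigma_i$ from a new pair of pants $P_i$ by attaching $\Sigma_{i-1}$ to its cuff $0$ and $T_i$ to its cuff $1$. Each of these surfaces is based at its free cuff $\infty$.

The group $\mathcal K$ acts on the prounipotent groupoid of each pair of pants, and it acts on all cuffs through the same character. It therefore acts on the prounipotent groupoids of all the $T_i$ and $\Sigma_i$. By Theorem 2.3.2 this extends the action of $s(G_{\mathbb Q})$. Denoting it again by $s$, we obtain
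$$\mathcal A=\mathcal G\cdot s(\mathcal K).\tag{3.1}$$

In $T_i$, the path $p_{\infty1}p_{\infty0}^{-1}$ closes up to a loop, which we call $e^{b_i}$. Let $X_i,Y_i$ be the elements $x_0,x_1$ of this pair of pants, based at $\infty$. Gluing reverses the orientation of a cuff, so $Y_i=-e^{\mathrm{ad}_{b_i}}X_i$. Put $B(t)=t/(e^t-1)$ and define $a_i$ by the first of the equations
$$X_i=B(\mathrm{ad}_{b_i})\,a_i,\qquad Y_i=-B(-\mathrm{ad}_{b_i})\,a_i,\qquad X_i+Y_i=[a_i,b_i].\tag{3.2}$$
The other two follow from it.

We transport these elements to the base point of $\Sigma_g$ along the fixed paths of the $P_j$. By induction on $i$, the variables of $P_i$ are
$$x_0=\omega_{<i},\qquad x_1=\omega_i,\qquad x_\infty=-\omega_{<i}-\omega_i .\tag{3.3}$$

The classes of the $a_i,b_i$ form a basis of $H\otimes\mathbb Q_\ell$. These elements therefore identify the Malcev Lie algebra of $\pi$ with the completion $\widehat L$. By (3.3), the logarithm of the suitably oriented boundary loop is exactly $\omega$. So the basis is symplectic, and $\mathrm{Lie}\,\mathcal G$ annihilates $\omega$.

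Let $d_a$ and $d_b$ be the derivations of $\widehat L$ that count the letters $a_i$ and $b_i$, respectively. By construction $\mathbb G_m$ scales the $a_i$ and fixes the $b_i$. Its Lie algebra therefore acts by $d_a$.

### 3.2 The closed formula

**Proposition 3.2.1.** *Let $\delta\in\mathrm{Lie}\,\mathcal U$ have weight $w$ and polynomial $\psi$. Then $\delta$ acts on $\widehat L$ as $S_g(\psi)$.*

**Proof.** We first treat one torus and drop the index $i$. Here $u$ and $v$ are evaluated at $(X,Y)$. By (2.1),
$$\delta(e^b)=e^bu-v\,e^b .$$
The formula for the derivative of the exponential turns this into
$$\delta(b)=B(-\mathrm{ad}_b)\,u-B(\mathrm{ad}_b)\,v .$$

Now vary $a$ in $\Psi(X,Y)$. By (2.2) and (3.2), the variation is
$$\langle B(\mathrm{ad}_b)\dot a,u\rangle-\langle B(-\mathrm{ad}_b)\dot a,v\rangle=\big\langle\dot a,\;B(-\mathrm{ad}_b)u-B(\mathrm{ad}_b)v\big\rangle .$$
Hence $\delta$ and $D_{\Psi(X,Y)}$ agree on $b$. Both annihilate $[a,b]$ and raise the degree in $a$ by $w$. They are equal by Lemma 2.1.1.

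We now pass from $\Sigma_{i-1}$ to $\Sigma_i$, and evaluate $u,v$ at $(\omega_{<i},\omega_i)$. A generator $e$ of $\Sigma_{i-1}$ is conjugated by $p_{\infty0}$. By (2.1), this adds $[e,u]$ to $\delta(e)$. In the same way, $[e,v]$ is added when $e$ is a generator of $T_i$.

On the other hand, for $j<i$ the variation of $\Psi(\omega_{<i},\omega_i)$ in $a_j$ and $b_j$ is
$$\big\langle[\dot a_j,b_j]+[a_j,\dot b_j],u\big\rangle=\langle\dot a_j,[b_j,u]\rangle-\langle\dot b_j,[a_j,u]\rangle .$$
Thus $D_{\Psi(\omega_{<i},\omega_i)}$ sends $e\in\{a_j,b_j\}$ to $[e,u]$. Likewise it sends $e\in\{a_i,b_i\}$ to $[e,v]$. These are exactly the added terms, and (1.2) follows by induction. $\square$

## 4 Properties of $S_g$ and $Z_g$

### 4.1 A geometric Cartan element

The key-degree argument requires $\mathrm{Lie}\,\mathcal G$ to be graded in the same generators in which Proposition 3.2.1 holds. This is the content of the next lemma.

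**Lemma 4.1.1.** *The derivation $\mathrm h=d_a-d_b$ lies in $\mathrm{Lie}\,\mathcal G$, and*
$$\mathrm{Lie}\,\mathcal G=\mathfrak{sp}_{2g}\oplus\prod_{k\ge1}\mathfrak m_g(k).$$

**Proof.** By (3.1), $\mathrm{Lie}\,\mathcal G$ is stable under $\mathrm{ad}_{d_a}$. It is closed, so it contains the components of its elements with respect to the degree in the $a_i$. It also surjects onto $\mathfrak{sp}_{2g}$.

Let $g=1$. We can then find $D\in\mathrm{Lie}\,\mathcal G$ that preserves the degree in $a$ and has linear part $\mathrm h$. The Lie series $D(b)$ involves only $b$, so $D(b)=-b$. Lemma 2.1.1 gives $D=\mathrm h$.

For general $g$, consider the mapping classes supported in $T_i$. They fix all paths in the $P_j$ and in the other tori. Hence they act on $a_i,b_i$ as in genus one and fix the other generators. It follows that $\mathrm{Lie}\,\mathcal G$ contains the Cartan element of each handle, and therefore their sum $\mathrm h$.

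The derivation counting the total degree is $2d_a-\mathrm h$. It normalizes $\mathrm{Lie}\,\mathcal G$, which is therefore the product of its homogeneous parts. $\square$

**Lemma 4.1.2.** *For $k\ge1$, the space $\mathfrak a_g(k)$ is the degree-$k$ part of $\mathrm{Lie}\,\mathcal A$.*

**Proof.** The algebra $\mathrm{Lie}\,\mathcal A$ contains $2d_a-\mathrm h$, so it is graded. Its degree-$k$ part contains $\tau_k(\Pi_g(k))$.

For the converse, work modulo $C^{k+2}$. The image of $\Pi_g$ is then a compact $\ell$-adic Lie group, and the algebraic hull of its Lie algebra $\mathfrak n$ is the image of $\mathrm{Lie}\,\mathcal A$. By Chevalley's theorem, a Lie algebra and its algebraic hull have the same derived algebra. Any $D\in\mathrm{Lie}\,\mathcal A$ of degree $k$ equals $\frac1k[2d_a-\mathrm h,D]$, so it lies in $\mathfrak n$. Thus $\exp(\ell^rD)$ is the image of an element of $\Pi_g(k)$ for large $r$. $\square$

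### 4.2 Proof of Theorem 1.1.1

(1) Write $S=S_g(\psi)$, and let $S_k$ be its component of degree $k$. It raises the degree in the $a_i$ by $w$, and hence the degree in the $b_i$ by $k-w$. Therefore
$$[\mathrm h,S]=\sum_k(2w-k)\,S_k .$$
By Proposition 3.2.1, $S$ lies in $\mathrm{Lie}\,\mathcal A$. The element $\mathrm h$ lies in the ideal $\mathrm{Lie}\,\mathcal G$, so the bracket lies in this ideal too. The ideal is graded by Lemma 4.1.1, and thus $S_k\in\mathfrak m_g$ whenever $k\ne2w$.

(2) By (3.1) and (1), $\mathrm{Lie}\,\mathcal A$ is topologically spanned by $\mathrm{Lie}\,\mathcal G$, $d_a$ and the $Z_g(\psi)$. Lemma 4.1.2 then gives
$$\mathfrak a_g(2w)=\mathfrak m_g(2w)+Z_g(\mathfrak k_w\otimes\mathbb Q_\ell).$$
By the dimension count in Theorem 2.3.3, the sum is direct and $Z_g$ is injective. The map $S_g$ is a Lie homomorphism, because it is the derivative of $s$. It agrees with $Z_g$ modulo the ideal $\mathrm{Lie}\,\mathcal G$.

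(3) By Theorem 2.3.3, $\sigma$ lies in $G^w$. The unipotent elements $\gamma$ and $s(\sigma)$ have the same image in $\mathcal A/\mathcal G$. Let $\psi^{(j)}$, for $j\geq w$, be the components of $\log\sigma$, so that $\psi^{(w)}=\psi_\sigma$. Then
$$\log\gamma\equiv\sum_{j\ge w}Z_g(\psi^{(j)})\pmod{\mathrm{Lie}\,\mathcal G}.$$
The claim is the component of degree $2w$ of this congruence.

(4) By Lemma 4.1.1, $[\mathfrak{sp}_{2g},Z_g(\psi)]\subset\mathfrak m_g$. The class of $Z_g(\psi)$ in $\mathfrak h_g/\mathfrak m_g$ is thus invariant. By complete reducibility, all non-invariant components of $Z_g(\psi)$ lie in $\mathfrak m_g$.

We have worked in the basis of section 3.1. Since $\mathfrak m_g$ is $\mathrm{Sp}$-stable and the class of $Z_g(\psi)$ is invariant, all four statements hold in every symplectic basis. $\square$

### 4.3 Proof of Theorem 1.1.2

(1) We embed $\mathfrak h_g(2w)$ into $H^{\otimes(2w+2)}$ by $D_T\mapsto\sum_ee\otimes\partial_eT$. A complete contraction $c$ is $\mathrm{Sp}$-invariant, so it takes the same value on $z_g(\psi)$ and on $Z_g(\psi)$. The first sum in (1.2) contributes $g\cdot c(Z_1(\psi))$.

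A tree in $x,y$ with at least three leaves vanishes unless both letters occur at least twice. So the tensor of $\Psi(\omega_{<i},\omega_i)$ is a linear combination of permutations of
$$\omega_{<i}^{\otimes p}\otimes\omega_i^{\otimes(w+1-p)},\qquad2\le p\le w-1,$$
with coefficients independent of $i$.

Contracting such a tensor gives a product over closed cycles. A cycle made only of factors $\omega_{<i}$ gives $\pm2(i-1)$. A cycle made only of factors $\omega_i$ gives $\pm2$, and a mixed cycle gives $0$. The result is a polynomial in $i-1$ of degree at most $w-1$ without constant term. Its sum over $1\le i\le g$ is a polynomial in $g$ of degree at most $w$ that vanishes at $g=0$.

(2) Call a tree *decomposable* if its derivation lies in $[\mathfrak h_g(1),\mathfrak h_g]$. Since $\mathfrak m_g$ is generated in degree one, it suffices to show that the trees in $Z_g(\psi)$ are decomposable.

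For a set $J$ of handles, let $\omega_J=\sum_{j\in J}\omega_j$, and let $e_J$ be the component of $e\in H$ in these handles. For $p\in H$, the derivation $D_{J,p}=D_{\langle p,\omega_J\rangle}\in\mathfrak h_g(1)$ is given by
$$D_{J,p}(e)=[e_J,p]+(p\cdot e)\,\omega_J .$$
We derive two criteria from this formula.

(a) *If $|J|\ge2$ and $P$ is a Lie polynomial in $\omega_J$ and the generators outside $J$, then $\langle P,\omega_J\rangle$ is decomposable.* Indeed, for $p$ in the handles of $J$, the derivation $D_{J,p}$ annihilates $P$. Hence
$$\sum_{j\in J}\Big(D_{J,a_j}\langle P,b_j\rangle-D_{J,b_j}\langle P,a_j\rangle\Big)=(2|J|-2)\,\langle P,\omega_J\rangle .$$

(b) *If $|J|\le g-2$ and $P$ involves only the generators in $J$, then $\langle P,\omega_J\rangle$ is decomposable.* Indeed, let $K$ consist of two handles outside $J$. Then
$$\sum_{k\in K}D_{J,a_k}\langle P,b_k\rangle=\langle P,\omega_K\rangle+2\,\langle P,\omega_J\rangle ,$$
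and the first term on the right is decomposable by (a).

It remains to apply these criteria to (1.2).

- For $i\ge3$, every term of $\Psi(\omega_{<i},\omega_i)$ contains $\omega_{<i}$, so (a) applies.
- For $i=2$, rewrite $\Psi(\omega_1,\omega_2)$ as a tree in $\omega_1+\omega_2$ and $\omega_2$. Every non-zero term contains $\omega_1+\omega_2$, so (b) applies with $J=\{1,2\}$.
- A tree in $a_i,b_i$ with at least three leaves has two adjacent leaves, whose bracket is $0$ or $\pm\omega_i$. So (b) applies with $J=\{i\}$. $\square$

**Remark 4.3.1.** Two comparisons with [18] serve as checks and are not used in the proofs.

First, a direct calculation shows that the Enomoto–Satoh trace of (1.3) is a non-zero multiple of the cyclic word $\omega^3$. The two contractions of this word considered in [18] have ratio $(8g^3-2g)/(4g^2+2g)=2g-1$, which is the value found there.

Second, in the basis $\bar v_i$ of [18], their representative is a quartic polynomial in $g$. At $g=-1$ it equals $48(3\tau_1+\tau_2)$ in their notation, which lies in the Johnson image. Modulo that image it is therefore $g+1$ times a cubic, in line with Theorem 1.1.2 (1).

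## 5 Oda's problem at finite level

We now work over $\mathbb Z_\ell$. We first prove equality at low levels by an integral form of the eigenvalue argument. We then compare how early the roots of $\ell$ appear in genus one and in genus zero.

### 5.1 Proof of Theorem 1.2.1 (1)

If $\sigma\in G^{m+1}$, then $\sigma$ multiplies every path in every pair of pants by an element of $C^{m+1}$. By Theorem 2.3.2, $s(\sigma)\in\Pi_g(m)$. Together with Theorem 2.3.3, this gives
$$G^{m+1}\subset G_g(m)\subset G^{\lceil m/2\rceil}=G_0(m).\tag{5.1}$$
Equality holds for $m=1$, because $G^2=G^1$.

Let $2\le m\le\ell-3$, and assume that $G_g(m-1)=G_0(m-1)$. Choose $\gamma\in\Pi_g$ that acts on $H_1(\Sigma_g;\mathbb Z_\ell)$ as a root of unity $\lambda$ of order $\ell-1$. Then $\chi(\gamma)=\lambda^2$. We compute the action of $\gamma$ on $V=G_0(m)/G_g(m)$ in two ways.

By the induction hypothesis, $V$ is a subquotient of $\Pi_g(m-1)/\Pi_g(m)$. The Johnson homomorphism embeds this group equivariantly into derivations of degree $m-1$. So $\gamma$ acts on $V$ as $\lambda^{m-1}$.

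By (5.1), $V$ has a finite filtration by quotients of the groups $G^j/G^{j+1}$ with $m\le2j\le2m$. On these, $\gamma$ acts as $\lambda^{2j}$.

Since $0<2j-(m-1)\le m+1<\ell-1$, each difference $\lambda^{2j}-\lambda^{m-1}$ is a unit. Hence $V=0$. $\square$

### 5.2 Roots of $\ell$ in genus one

Let $\kappa:G^1\to\mathbb Z_\ell$ be the Kummer character of $\ell$. An element $\sigma\in G^1$ fixes $\ell^{1/\ell^r}$ if and only if $\ell^r$ divides $\kappa(\sigma)$. For $\gamma\in\Pi_1(1)$, we write $\kappa(\gamma)$ for the value on its image in $G^1$.

Let $F=\pi^\ell$ be the free pro-$\ell$ group on $\alpha,\beta$, with boundary loop $z=\alpha\beta\alpha^{-1}\beta^{-1}$. Write $F'$ and $F''$ for its closed derived subgroups, and put $M=F/F'\cong\mathbb Z_\ell^2$. The ring
$$\Lambda=\mathbb Z_\ell[[M]]=\mathbb Z_\ell[[\alpha-1,\beta-1]]$$
is the ring of $\mathbb Z_\ell$-valued measures on $M$. Let $I$ be its augmentation ideal. By [12], $F'/F''$ is a free $\Lambda$-module of rank one on $z$, with elements $z^\mu$. For $j\geq 2$, the image of $C^j$ in it corresponds to $I^{j-2}$.

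The measure in the next lemma was introduced by Bloch, Tsunogai [27] and Nakamura [19, 21]. It is the integral counterpart of the terms of modular depth one in [4].

**Lemma 5.2.1.** *Every $\gamma\in\Pi_1(1)$ acts on $F/F''$ as conjugation by $z^\mu$ for a unique $\mu\in\Lambda$. If $\gamma\in\Pi_1(m)$ with $m\geq3$, then $\mu\in I^{m-2}$.*

**Proof.** Write $\gamma(\alpha)=z^P\alpha$ and $\gamma(\beta)=z^Q\beta$ modulo $F''$. Then
$$\gamma(z)=z^{1+(1-\beta)P-(1-\alpha)Q}.$$
Since $\gamma(z)=z$, we have $(1-\beta)P=(1-\alpha)Q$. Hence $P=(1-\alpha)\mu$ and $Q=(1-\beta)\mu$ for a unique $\mu$, which is the first claim.

If $\gamma\in\Pi_1(m)$, then $(1-\alpha)\mu\in I^{m-1}$. The associated graded ring of $\Lambda$ is a polynomial ring over $\mathbb Z_\ell$, so $\mu\in I^{m-2}$. $\square$

The next identity reflects the classical distribution relation for Siegel units. We prove it directly.

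**Lemma 5.2.2.** *For $\gamma$ and $\mu$ as above and every continuous function $f:M\to\mathbb Z_\ell$,*
$$\int_{\ell M}f(x/\ell)\,d\mu(x)=\int_Mf\,d\mu\ \pm\ \kappa(\gamma)f(0),\tag{5.2}$$
*where the sign depends only on conventions.*

**Proof.** Let $(E,\vec t\,)$ be the universal elliptic curve with a non-zero tangent vector at the origin. Multiplication by $\ell$ is an étale covering $E\setminus E[\ell]\to E\setminus\{0\}$, and it sends $\vec t/\ell$ to $\vec t$. It identifies the geometric pro-$\ell$ fundamental group of $(E\setminus E[\ell],\vec t/\ell)$ with the preimage $F_1\subset F$ of $\ell M$. The inclusion $E\setminus E[\ell]\subset E\setminus\{0\}$ maps $F_1$ onto the fundamental group of $(E\setminus\{0\},\vec t/\ell)$. Both maps are $\Pi_1$-equivariant.

We identify the last group with $F$ by a path from $\vec t$ to $\vec t/\ell$ in the punctured tangent line. The element $\gamma$ multiplies this path by $z^{\pm\kappa(\gamma)}$. We obtain a surjection $q:F_1\to F$ such that
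$$q(\gamma y)=z^{\pm\kappa(\gamma)}\,\gamma(q(y))\,z^{\mp\kappa(\gamma)}\qquad(y\in F_1).\tag{5.3}$$
On the homology of the closed curve, $q$ induces the map $\ell M\to M$, $x\mapsto x/\ell$.

We have $q(z)=z$. If $y\in F\setminus F_1$, then $yzy^{-1}$ is a loop around a non-zero $\ell$-torsion point, so $q$ sends it to $1$. The conjugates of $z$ generate $F'$ topologically. It follows that $q(F')\subset F'$ and $q(F'')\subset F''$, and that
$$q(z^\mu)=z^{\mu'}\pmod{F''},$$
where $\mu'$ is the push-forward of $\mu|_{\ell M}$ under division by $\ell$.

Now reduce (5.3) modulo $F''$ and use that $q$ is onto. This shows that $z^{\mu'}$ and $z^{\mu\pm\kappa(\gamma)}$ induce the same conjugation on $F/F''$. Hence $\mu'=\mu\pm\kappa(\gamma)$ in $\Lambda$. The unit of $\Lambda$ is the Dirac measure at $0$, so this is (5.2). $\square$

**Proposition 5.2.3.** *Let $m\ge3$ and $\sigma\in G_1(m)$. Then*
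$$v_\ell(\kappa(\sigma))\ \ge\ \Big\lfloor\frac{m-3}{\ell-1}\Big\rfloor-1 .$$
*If $\ell=2$ and $r=\lfloor(m-3)/6\rfloor$, then also $v_2(\kappa(\sigma))\ge4r+2v_2((2r)!)$.*

**Proof.** Lift $\sigma$ to $\gamma\in\Pi_1(m)$, so that $\mu\in I^{m-2}$. In particular $\mu(M)=0$. Taking $f=1$ in (5.2) gives
$$\pm\kappa(\sigma)=\mu(\ell M)=\ell^{-2}\sum_\xi\int_M\xi\,d\mu ,$$
where $\xi$ runs over the characters of $M/\ell M$.

Each $\xi$ maps $I$ into the ideal generated by $1-\zeta_\ell$. So each integral has valuation at least $(m-2)/(\ell-1)$. The valuation of $\kappa(\sigma)$ is an integer, and therefore
$$v_\ell(\kappa(\sigma))\ge\Big\lceil\frac{m-2}{\ell-1}\Big\rceil-2=\Big\lfloor\frac{m-3}{\ell-1}\Big\rfloor-1 .$$

For the second bound, note that elements of $I$ act on functions as difference operators. So $\mu$ annihilates all polynomials of degree at most $m-3$. Let $\Phi$ be such a polynomial with integer coefficients, and take $f(x)=\Phi(\ell x)$ in (5.2). Using $\int_M\Phi\,d\mu=\int_Mf\,d\mu=0$, we obtain
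$$\int_{M\setminus\ell M}\Phi\,d\mu=\mp\kappa(\sigma)\,\Phi(0).\tag{5.4}$$

For $\ell=2$ we choose
$$\Phi(x_1,x_2)=R(x_1)\,R(x_2)\,R(x_1+x_2),\qquad R(t)=\prod_{i=0}^{r-1}\big(t^2-(2i+1)^2\big).$$
This polynomial has degree $6r\le m-3$, and $\Phi(0)$ is odd. For $t=2k+1$ we have $R(t)=4^r\prod_{i=0}^{r-1}(k-i)(k+i+1)$. The product consists of $2r$ consecutive integers, so $R(t)$ is divisible by $4^r(2r)!$.

Outside $2M$, two of the three numbers $x_1,x_2,x_1+x_2$ are odd. Hence (5.4) shows that $\kappa(\sigma)$ is divisible by $(4^r(2r)!)^2$ in $\mathbb Z_2$. $\square$

### 5.3 Roots of $\ell$ in genus zero

The following estimate compares Tate twists. Sharifi [25] uses a similar computation to construct elements of Ihara's filtration.

**Proposition 5.3.1.** *Let $m\geq3$. If $\ell$ is odd and $n=\lfloor\frac{m-3}{2(\ell-1)}\rfloor$, then*
$$[\mathbb Z_\ell:\kappa(G_0(m))]\le\ell^{\,n+v_\ell(n!)} .$$
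*If $\ell=2$, this index is at most $2^{5m/4+1}$.*

**Proof.** For odd $\ell$, the field $\mathbb Q(\ell^{1/\ell})$ is not Galois over $\mathbb Q$, so it lies in no abelian extension. Hence $\kappa(G^3)=\kappa(G^1)=\mathbb Z_\ell$. In the same way, $\mathbb Q(2^{1/4})$ shows that $\kappa(G^3)\supset2\mathbb Z_2$ for $\ell=2$.

For $\eta\in G_{\mathbb Q}$ we have $\kappa(\eta\sigma\eta^{-1})=\chi(\eta)\kappa(\sigma)$. The procyclic group $\kappa(G^j)/\kappa(G^{j+1})$ is a quotient of $G^j/G^{j+1}$, on which $\eta$ acts as $\chi(\eta)^j$. It is therefore annihilated by $\lambda^{j-1}-1$ for every $\lambda\in\mathbb Z_\ell^\times$. To pass from $G^3$ to $G_0(m)$, we must take the steps $3\le j\le(m-1)/2$.

Let $\ell$ be odd, and let $\lambda$ be a topological generator of $\mathbb Z_\ell^\times$. Step $j$ is trivial unless $j=1+t(\ell-1)$, and in that case it has order at most $\ell^{1+v_\ell(t)}$. The values that occur are $t=1,\dots,n$, which gives the first bound.

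Let $\ell=2$. For even $j$ we take $\lambda=-1$, so the step has order at most $2$. For $j=2t+1$ we take $\lambda=5$, so the step has order at most $2^{3+v_2(t)}$. There are at most $m/4$ steps of each kind, and $v_2(t!)\le t$. The total exponent is thus at most $1+m/4+m$. $\square$

### 5.4 Proof of Theorem 1.2.1 (2) and (3)

By Theorem 2.3.3,
$$[\mathbb Q_1(m):\mathbb Q_0(m)]=[G_0(m):G_1(m)]\ \ge\ [\kappa(G_0(m)):\kappa(G_1(m))].$$

Let $\ell$ be odd. The integer $n$ of Proposition 5.3.1 equals $\lfloor N/2\rfloor$. By Propositions 5.2.3 and 5.3.1, the last index is at least $\ell^e$, where
$$e=N-1-n-v_\ell(n!).$$
The condition $m\ge3\ell$ means that $N\ge3$. If $N=3$, then $n=1$ and $e=1$. If $N\geq4$, then $n\ge2$. Using $N\geq2n$ and $v_\ell(n!)\le(n-1)/(\ell-1)$, we find
$$e\ \ge\ (n-1)\,\frac{\ell-2}{\ell-1}\ >\ 0 .$$
This proves (2), and shows that $e$ grows at least linearly in $m$.

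Let $\ell=2$. Since $v_2((2r)!)=2r-O(\log r)$, Proposition 5.2.3 shows that $\kappa(G_1(m))$ has index at least $2^{4m/3-O(\log m)}$ in $\mathbb Z_2$. Comparison with Proposition 5.3.1 proves (3), because $\frac43-\frac54=\frac1{12}$.

In both cases, replacing $m$ by $m+c$ changes the genus-zero exponent by at most $O(\log m)$, while the gap between the two exponents is linear in $m$. This proves Remark 1.2.2. $\square$
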